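\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\cH}{{\cal H}}
\newcommand{\cN}{{\cal N}}

\begin{document}

\begin{center}
{\bf\LARGE Universal Conditions for QCD-Induced\\[1mm]
Electroweak Symmetry Breaking\\[2mm]
in a Supercooled Universe}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{5mm}

\begin{abstract}
In classically conformal extensions of the standard model, the Universe can stay in the symmetric phase until QCD destabilizes it. Existing criteria for this history need the spectrum of the new sector as an input. Here we derive criteria valid for an arbitrary weakly coupled spectrum, from closed-form upper and lower bounds on the bubble action of the full one-loop thermal potential. Let $m_\phi$ and $M$ be the mass and expectation value of the scalon. For a new sector between a TeV and a PeV, bubbles cannot percolate before the QCD epoch if $m_\phi/M\le0.045\,(1-\epsilon)$, where $\epsilon$ is an explicit thermal correction. They must percolate if $m_\phi/M\ge0.060\,\cN^{1/6}$, where $\cN\le100$ counts the new degrees of freedom. Neither statement depends on the order of the chiral transition. It follows that a scalon lighter than the Higgs boson, with small mixing, implies supercooling to the QCD epoch. We also bound the exit temperature and the duration of the transition, with implications for relics and gravitational waves.
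\end{abstract}

\section*{Introduction}
The LHC has found a Higgs boson and, so far, nothing that explains its mass. This keeps attention on classically conformal (CC) extensions of the standard model (SM). There a new scalar $\phi$, the scalon, gets a vacuum expectation value (VEV) from radiative corrections~\cite{CW} and passes it on to the Higgs field. Since no tree-level mass competes with the thermal one, the symmetric phase stays metastable far below the critical temperature.

Building on an idea of Witten~\cite{Witten}, Iso, Serpico and Shimada~\cite{ISS} showed that this supercooling can last until quarks condense, so that QCD induces electroweak symmetry breaking (EWSB). They used the CC $B-L$ model and a high-temperature expansion, found the condition $g\lesssim0.2$ on the gauge coupling, and left general models open. Later numerical work puts the threshold near $0.25$~\cite{Marzo,Schmitt} and covers other sectors~\cite{Hambye,LiuXie,XieZhan}. In particular, Liu and Xie~\cite{LiuXie} scanned two benchmark models in terms of the scalon mass and mixing angle. They found similar results in both, and only QCD-induced histories for a light scalon. The most general analytic treatment is Salvio's supercool expansion~\cite{Salvio} (see also Ref.~\cite{Levi}). It approximates the action in terms of the scalon mass, its VEV, and one or two further couplings of the new sector.

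Meanwhile, the QCD side has become less certain. Reference~\cite{ISS} relied on a first-order transition for six massless flavors~\cite{PW}. Lattice results instead favor a continuous one~\cite{Cuteri}, and the top Yukawa coupling, which is strong at the QCD scale, breaks the six-flavor symmetry~\cite{Bodeker}.

In this Letter we remove the dependence on the detailed spectrum and on the order of the QCD transition. The central observation is that, for a given zero-temperature potential, {\it a single real scalar produces the lowest possible thermal barrier}. We turn it into two-sided bounds on the bubble action, which need no expansion in field over temperature or in the amount of supercooling. They give a sufficient condition and a nearby necessary one for QCD-induced EWSB. General lower bounds on bounce actions were obtained by other methods in Ref.~\cite{Sato}; ours use the sharp inequalities of Ref.~\cite{Weinstein}. All proofs are in the Supplemental Material.

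\section*{The models}
Consider any set of scalars, vectors and fermions with masses $g_i\phi$. The index $i$ runs over the $N$ physical degrees of freedom: one per real scalar, three per vector and two per Weyl fermion. With $\langle\phi\rangle=M\gg v=246$~GeV, define
\begin{equation}
g_*^4\equiv\sum_{\rm bosons}g_i^4-\sum_{\rm fermions}g_i^4 ,\qquad m_*\equiv g_*M .
\end{equation}
The portal $\lambda_{\rm mix}|H|^2\phi^2/2$, with $\lambda_{\rm mix}=-m_h^2/M^2$, generates the Higgs mass. As in Ref.~\cite{ISS},
\begin{equation}
m_*^4=8\pi^2m_\phi^2M^2+Dm_h^4 ,\qquad D\simeq41 , \label{mstar}
\end{equation}
where $D$ comes from SM loops. The $h$--$\phi$ mixing angle $\theta$ determines $M$, so {\it $g_*$ and $m_*$ can be measured from the scalon alone}. The false vacuum energy is $V_0=r\,m_*^4/128\pi^2$, with $r\equiv1-Dm_h^4/m_*^4$. We exclude a close cancellation against the top loop by taking $r\ge1/3$, i.e., $m_*\gtrsim350$~GeV.

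At temperature $T$ the effective potential, measured from the origin, is
\begin{align}
V={}&\frac{g_*^4\phi^4}{32\pi^2}\Big(\ln\frac{\phi}{M}-\frac14\Big)
+T^4\sum_i\Big[j_i\Big(\frac{g_i^2\phi^2}{T^2}+p_i\Big)-j_i(p_i)\Big]\notag\\
&-\frac12|\lambda_{\rm mix}|X(T)\,\phi^2 , \label{V}\\
j_i(x)={}&\pm\frac1{2\pi^2}\int_0^\infty dy\,y^2\ln\frac{1\mp e^{-\sqrt{y^2+x}}}{1\mp e^{-y}} ,\notag
\end{align}
with upper signs for bosons~\cite{DJ}. The squared thermal masses $p_iT^2\ge0$ resum the ring diagrams and vanish for fermions and transverse vectors. Scalon loops are of higher order and are omitted, as usual.

The SM enters through $X(T)\equiv\langle H^\dagger H\rangle$ at $\phi=0$. At leading order $X=T^2/6$, and the mean-field treatment of QCD in Ref.~\cite{ISS} adds $v_{\rm QCD}^2/2$ with $v_{\rm QCD}\sim100$~MeV. We leave $X(T)$ arbitrary, and possibly discontinuous.

Let $S\equiv S_3/T$ be the action of the critical bubble and $\cH$ the Hubble rate. We use the standard nucleation rate and false vacuum fraction $e^{-I}$~\cite{Linde,Guth},
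\begin{equation}
\Gamma=T^4\Big(\frac{S}{2\pi}\Big)^{3/2}e^{-S},\qquad
I(T)=\frac{4\pi}{3}\int_T\frac{dT'\,\Gamma(T')}{T'^4\cH(T')}\Big[\int_T^{T'}\frac{dT''}{\cH(T'')}\Big]^3 , \label{rate}
\end{equation}
with percolation at $I=0.34$. This presumes a common temperature for both sectors and bubbles much smaller than the horizon. Our inequalities are exact consequences of Eqs.~(\ref{V}) and (\ref{rate}). They do not control higher-order corrections to these equations, such as those studied in Ref.~\cite{Kierkla}. Since $S\propto g_*^{-3}$, a $30\%$ correction to $S$ would move the thresholds in $g_*$ by about $10\%$.

\section*{Hypercooling for an arbitrary spectrum}
Let us define
\begin{equation}
L\equiv\ln\frac{\hat\mu}{T},\qquad \hat\mu\equiv\frac{e^{\gamma_E-1/2}}{4\pi}m_* ,\qquad
\epsilon(T)\equiv\delta+\frac{12m_h^2}{m_*^2}\frac{X(T)}{T^2} .
\end{equation}
Here $\delta\equiv(3/\pi)\max\sqrt{p_i}$, the maximum being over {\it scalars only}. Thus $\delta=0$ if the symmetry breaking is driven by gauge bosons, whatever their Debye masses. One real scalar without self-coupling has $\delta=0.28\,g_*$. We also need
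\begin{equation}
\cN\equiv\max\Big\{N,\ \big(\textstyle\sum_ig_i^2\big)^2/g_*^4\Big\},\qquad
\displaystyle s(L)\equiv\frac{4A}{(1+\sqrt{1+aL})^2},
\end{equation}
with $A=165.9$ and $a=1.540$. For a bosonic sector $\cN=N$.

Our basic result is that, {\it for every spectrum},
\begin{equation}
\frac{(1-\epsilon)^{3/2}}{g_*^3}\,s(L)\ \le\ S\ \le\ \frac{1.07\,\cN^{1/4}}{g_*^3}\,s\big(L-\tfrac14\ln\cN-0.2\big) . \label{main}
\end{equation}
The lower bound holds for $0\le\epsilon<1$, with $s(0)$ in place of $s(L)$ if $L<0$. The upper bound holds if $X\ge0$, a barrier exists, and the argument of $s$ is non-negative.

The mechanism is simple. The vacuum potential depends on fourth powers of the masses, whereas the thermal free energy is a concave function of their squares. Sharing a given $g_*^4$ among several bosons therefore raises the barrier. Fermions raise it further. The single scalar is thus extremal, and for it the quartic high-temperature polynomial lies below the exact potential at {\it all} field values.

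\section*{QCD-induced EWSB}
We take $T_Q=85$~MeV~\cite{Braun} as the reference QCD temperature; the dependence on this choice is logarithmic. Let $\cH_*\equiv m_*^2/(\sqrt{384}\,\pi m_{\rm pl})$, with $m_{\rm pl}=2.435\times10^{18}$~GeV, so that $\cH^2\ge r\cH_*^2$. Inserting Eq.~(\ref{main}) in Eq.~(\ref{rate}) gives two statements.

{\it Bubbles do not percolate above $T_Q$, and the barrier persists, if}
\begin{equation}
2.48\,g_*^2+\epsilon(T)\le1\qquad\text{for all }T\ge T_Q . \label{suff}
\end{equation}
For $X\le T^2/6$ it suffices that $2.48\,g_*^2+\delta+2m_h^2/m_*^2\le1$. The Universe then cannot leave the false vacuum until it has cooled to $T_Q$, or until QCD has pushed $X$ above its perturbative value. In either case QCD acts first.

Conversely, {\it bubbles do percolate above $T_Q$ if}
\begin{equation}
g_*\ge0.73\,\cN^{1/12} , \label{nec}
\end{equation}
provided that $1~{\rm TeV}\le m_*\le1~{\rm PeV}$, $\cN\le100$ and $X\ge0$.

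By Eq.~(\ref{mstar}), the boundary between the two histories in this mass range obeys
\begin{equation}
0.045\,(1-\epsilon)\ <\ \Big(\frac{m_\phi}{M}\Big)_{\rm boundary}<\ 0.060\,\cN^{1/6} , \label{window}
\end{equation}
with $\epsilon$ at its largest value above $T_Q$. Condition (\ref{suff}) is nearly optimal for the class (\ref{V}). A single scalar with $m_*=10$~TeV and $p_i=0$ already percolates at $g_*=0.68$, so the coefficient $2.48$ cannot be lowered to $2.16$. The gap is $7\%$ in $g_*$.

As a check, the $B-L$ model with negligible neutrino Yukawa couplings has $g_*=2\cdot3^{1/4}g$, $\cN=3$ and $\delta=0$. Equations (\ref{suff}) and (\ref{nec}) place its threshold between $g=0.237$ and $0.304$. This brackets the numerical value $0.25$~\cite{Schmitt} and enlarges the region found in Ref.~\cite{ISS}.

\section*{Histories of the early Universe}
At slightly weaker coupling, the thermal transition cannot complete without QCD. {\it If $3.3\,g_*^2+\epsilon\le1$ at all temperatures above some $T\ge\cH_*$, the barrier persists and bubbles have not percolated at $T$.}

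To use this, define $v_{\rm QCD}^2\equiv2\sup_T[X(T)-T^2/6]$, which makes sense beyond mean field, and $b\equiv1-\delta-3.3g_*^2$. If $b\,m_*^2>2m_h^2$, the temperature $T_e\ge\cH_*$ at which the trapping ends must satisfy
\begin{equation}
T_e^2<\frac{6\,m_h^2\,v_{\rm QCD}^2}{b\,m_*^2-2m_h^2} . \label{Te}
\end{equation}
This is a rigorous counterpart of the usual estimate of when the barrier vanishes~\cite{ISS,Hambye}, since it also excludes earlier percolation. It holds whether the exit proceeds by bubbles~\cite{Dutka} or by a tachyonic instability~\cite{Schmitt}.

In scenario (I) of Ref.~\cite{ISS}, $\phi$ is released at the QCD transition itself, $T_e=T_n^{\rm QCD}$. In any model this requires
\begin{equation}
b\,m_*^2<m_h^2\big[2+6\,(v_{\rm QCD}/T_n^{\rm QCD})^2\big] . \label{scenI}
\end{equation}
Otherwise $\phi$ stays trapped, as in their scenario (II).

Suppose now that $X$ is smooth when bubbles form. This covers scenario (II), and also scenario (I) if the QCD transition is a crossover. Let $\kappa\equiv-d\ln(X/T^2)/d\ln T\ge0$. It equals $2$ for constant $X$ and is larger while $X$ is growing. The inverse duration is $\beta=\cH\,dS/d\ln T$. For any bosonic sector and $L\ge0$,
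\begin{equation}
\frac{\beta}{\cH}\ \ge\ \frac{\kappa S}{2}\left[\frac{1-\delta'}{q\,(1+0.39\,qL)^2}-1\right],\qquad q\equiv\Big(\frac SA\Big)^{2/3}g_*^2 , \label{beta}
\end{equation}
where $\delta'$ is defined like $\delta$ but includes longitudinal vectors. At weak coupling the right-hand side tends to $15\,\kappa\,S^{1/3}/g_*^2$. The scaling $\beta/\cH\propto g^{-2}$ was known in specific gauge models~\cite{ISS,XieZhan}. Equation (\ref{beta}) shows that no bosonic sector evades it, and supplies a coefficient.

\section*{Cosmological consequences}
These bounds have several direct applications.

(i) A light scalon would reveal the thermal history. {\it If $m_\phi<m_h$ and $|\sin\theta|\le0.15$, every model above with $\delta\le0.28$ supercools to the QCD epoch.} For gauge-driven models $|\sin\theta|\le0.2$ suffices. The pattern seen in the benchmarks of Ref.~\cite{LiuXie} is therefore general, and can be established without producing any of the heavy particles.

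(ii) The dilution of relics has a floor. Thermal inflation starts at $T_i=(30V_0/\pi^2\xi)^{1/4}=0.068\,r^{1/4}m_*$, for $\xi=110$ relativistic degrees of freedom. For $m_*\ge1$~TeV and $b\ge1/2$, Eq.~(\ref{Te}) gives
\[
\frac{T_i}{T_e}>2\times10^3\sqrt b\,\Big(\frac{m_*}{\rm TeV}\Big)^2\,\frac{100~{\rm MeV}}{v_{\rm QCD}} .
\]
With prompt reheating, any earlier dark matter or baryon abundance is diluted by roughly the cube of this ratio.

(iii) The low reheating temperature of scenario (I) is not special to $B-L$. For $b>0$, Eq.~(\ref{scenI}) gives $T_i<21~{\rm GeV}\,b^{-1/2}[(v_{\rm QCD}/T_n^{\rm QCD})^2+1/3]^{1/2}$.

(iv) Gravitational waves from bubble collisions scale as $(\cH/\beta)^2$, and so fall at least as fast as $g_*^4$ at fixed $S$. For the $B-L$ model with $g=10^{-2}$, $S\simeq100$ and $\kappa\ge2$, Eq.~(\ref{beta}) gives $\beta/\cH>10^5$. The values $\beta/\cH\le10^3$ illustrated in Ref.~\cite{ISS} are then unavailable with a smooth QCD condensate. This inference requires the critical radius to be much smaller than $1/\beta$. It does not constrain the signals proposed in Refs.~\cite{Schmitt,XieZhan} for the opposite regime.

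\section*{Conclusions}
Whether QCD ends the supercooling of a weakly coupled CC model is decided, up to the window (\ref{window}), by the measurable ratio $m_\phi/M$. This follows from an extremal property of the thermal potential and from bounds on the bubble action that hold for any spectrum. The same bounds limit the exit temperature and the duration of the transition. We have not determined the order of the QCD transition or the function $X(T)$. A lattice computation of $X(T)$ in QCD coupled to a massless Higgs doublet would make Eqs.~(\ref{Te})--(\ref{beta}) numerical for all these models at once.

\newpage
\section*{Supplemental Material}

\subsection*{Finite-$T$ effective potential}
Let $E=\sqrt{y^2+x}$ and $n_i=1/(e^E\mp1)$. Differentiating, and integrating by parts for the second derivative, gives
\begin{equation}
j_i'(x)=\frac1{4\pi^2}\int_0^\infty dy\,\frac{y^2n_i}{E},\qquad
-j_i''(x)=\frac1{8\pi^2}\int_0^\infty dy\,\frac{n_i}{E} . \label{deriv}
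\end{equation}
Hence $j_i$ is increasing and concave, $j_i(0)=0$, and $-j_i''$ is decreasing. We write $j$ for the bosonic function, which exceeds the fermionic one and has $j'(0)=1/24$. Since $n_i\le1/E$, we have $-j''\le1/(16\pi\sqrt x)$. Therefore
\begin{equation}
j'(x)-j'(x+p)\le j'(0)-j'(p)\le\frac{\sqrt p}{8\pi} . \label{screen}
\end{equation}
Below, $x_i\equiv g_i^2\phi^2/T^2$ and $x_*\equiv g_*^2\phi^2/T^2$. We denote by $J$ the sum multiplying $T^4$ in Eq.~(\ref{V}).

{\it Lower bound on $J$.} Let $p$ be the largest $p_i$ among the scalars, or zero if there are none, and let $F(x)=j(x+p)-j(p)$. This function is increasing and concave with $F(0)=0$, hence subadditive. Each scalar $s$ contributes at least $F(x_s)$ to $J$. The two transverse modes of each vector $\rm v$ contribute at least $2F(x_{\rm v})$. Longitudinal modes and fermions contribute non-negative amounts. Moreover,
\[
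\Big(\sum_sx_s+2\sum_{\rm v}x_{\rm v}\Big)^2\ge\sum_sx_s^2+3\sum_{\rm v}x_{\rm v}^2\ge x_*^2 .
\]
Using subadditivity and then integrating Eq.~(\ref{screen}), we get
\begin{equation}
J\ge F(x_*)\ge j(x_*)-\frac{\delta}{24}x_* . \label{Jlow}
\end{equation}
The first inequality is saturated by a single real scalar.

{\it Upper bound on $J$.} By concavity each term is at most $j(x_i)$, and $n\,j(x/n)$ increases with $n$. Since $\cN\ge N$ and $\sum_ix_i\le\sqrt{\cN}\,x_*$, Jensen's inequality gives
\begin{equation}
J\le N\,j\Big(\frac{\sum_ix_i}{N}\Big)\le\cN\,j\Big(\frac{x_*}{\sqrt{\cN}}\Big) . \label{Jup}
\end{equation}
The right-hand side describes $\cN$ bosons with equal couplings $g_0=g_*\cN^{-1/4}$.

{\it One boson.} The Matsubara representation~\cite{DJ}, valid for all $x\ge0$, is
\begin{align*}
j(x)&=\frac{x}{24}-\frac{x^{3/2}}{12\pi}-\frac{x^2}{64\pi^2}\ln\frac{x}{16\pi^2e^{3/2-2\gamma_E}}+R(x),\\
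R(x)&=\frac1{6\pi}\sum_{l\ge1}(2\pi l)^3\Big[1+\frac32z_l+\frac38z_l^2-(1+z_l)^{3/2}\Big],\qquad z_l=\frac{x}{(2\pi l)^2} .
\end{align*}
By Taylor's theorem the bracket lies between $0$ and $z_l^3/16$. For a boson of coupling $g_i$, the logarithm of $\phi$ cancels against that of the vacuum term:
\begin{equation}
j(x_i)+\frac{x_i^2}{32\pi^2}\Big(\ln\frac\phi M-\frac14\Big)
=\frac{x_i}{24}-\frac{x_i^{3/2}}{12\pi}-\frac{L_ix_i^2}{32\pi^2}+R(x_i), \label{one}
\end{equation}
\begin{equation}
L_i=L+\ln\frac{g_i}{g_*},\qquad 0\le R(x)\le\frac{\zeta(3)\,x^3}{768\pi^4} . \label{rem}
\end{equation}
The portal term equals $-(\epsilon-\delta)T^4x_*/24$. Combining it with Eqs.~(\ref{Jlow}) and (\ref{one}), we find for all $\phi$
\begin{equation}
\frac{V}{T^4}\ge(1-\epsilon)\frac{x_*}{24}-\frac{x_*^{3/2}}{12\pi}-\frac{Lx_*^2}{32\pi^2} . \label{Vlow}
\end{equation}
In particular, the origin is a local minimum whenever $\epsilon<1$.

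\subsection*{Action of the critical bubble}
For a non-negative profile on $\mathbb R^3$, let $K=\int|\nabla\phi|^2$, $Q=\int\phi^2$ and $P_n=\int\phi^n$. We use three known facts.

(a) Stationarity under dilatations implies that a bounce has $K=3S_3$ and $\int V=-S_3/2$.

(b) The least bounce action is the minimum of $[K^3/(-54\int V)]^{1/2}$ over profiles with $\int V<0$~\cite{CGM}. So any profile with $K/6+\int V\le0$ gives $S_3\le K/3$.

(c) The sharp Gagliardo--Nirenberg inequalities are saturated by the bounces of $\phi^2/2-\phi^n/n$~\cite{Weinstein}. In terms of the actions of these bounces, $A_3=43.66$ and $A_4=18.897$~\cite{Linde,Salvio}, they read
\begin{equation}
P_3\le\Big(\frac{4}{3A_3}\Big)^{1/2}(KQ)^{3/4},\qquad P_4\le\frac{4}{3\sqrt3A_4}K^{3/2}Q^{1/2} . \label{GN}
\end{equation}

Let $U=m^2\phi^2/2-k\phi^3/3-\lambda\phi^4/4$, with $m,k>0$ and $\lambda\ge0$. Put $S_c=A_3m^3/k^2$ and $S_q=A_4m/\lambda$, and define $S_0$ by
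\begin{equation}
\sqrt{\frac{S_0}{S_c}}+\frac{S_0}{S_q}=1,\qquad\text{i.e.}\qquad S_0=\frac{4S_c}{\big(1+\sqrt{1+4S_c/S_q}\big)^2} . \label{S0}
\end{equation}

{\it If $V\ge U$, every bounce of $V$ has $S_3\ge S_0$.} Write $m^2Q=w^2S_3$. By (a), $(1+w^2)S_3/2\le kP_3/3+\lambda P_4/4$. Inserting Eq.~(\ref{GN}) with $K=3S_3$ gives
\begin{equation}
1\le f_3\sqrt{\frac{S_3}{S_c}}+f_4\frac{S_3}{S_q},\qquad
f_3=\frac{4\,w^{3/2}}{3^{3/4}(1+w^2)},\quad f_4=\frac{2w}{1+w^2} . \label{key}
\end{equation}
Both $f_3$ and $f_4$ have maximum $1$, reached at $w=\sqrt3$ and $w=1$ respectively. The claim follows.

For the polynomial (\ref{Vlow}) we have $m^2=(1-\epsilon)g_*^2T^2/12$, $k=g_*^3T/4\pi$ and $\lambda=g_*^4L/8\pi^2$. If $L<0$, Eq.~(\ref{Vlow}) remains true with $L$ replaced by $0$. Thus
\[
\frac{S_c}{T}=\frac{A(1-\epsilon)^{3/2}}{g_*^3},\quad \frac{4S_c}{S_q}=a(1-\epsilon)L\le aL,\quad
A=\frac{16\pi^2A_3}{12^{3/2}},\quad a=\frac{2A_3}{3A_4} .
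\]
This proves the lower bound in Eq.~(\ref{main}).

{\it Upper bound.} Take $\phi=\phi_0\,{\rm sech}(|{\bf x}|/\rho)$. For $\phi_0=\rho=1$,
\[
\frac{1}{4\pi}(K,Q,P_3,P_4)=\Big(\frac{\pi^2+12}{36},\ \frac{\pi^2}{12},\ \frac{\pi(\pi^2-8)}{16},\ \frac{\pi^2-6}{18}\Big).
\]
The ratios of the left to the right sides of Eq.~(\ref{GN}) do not depend on $\phi_0$ or $\rho$. They are $e_3=0.997$ and $e_4=0.978$. Set $S'=1.07S_0$ and impose $K=3S'$ and $m^2Q=w^2S'$ with $w=4/3$. This fixes $\rho=0.662/m$ and $\phi_0^2=0.594\,mS'$. Then
\[
\frac K6+\int U=\frac{(1+w^2)S'}{2}\Big[1-e_3f_3\sqrt{\frac{S'}{S_c}}-e_4f_4\frac{S'}{S_q}\Big]<0 ,
\]
because $(e_3f_3)^2=0.940$ and $e_4f_4=0.939$ both exceed $1/1.07$. By (b), $S_3\le1.07S_0$ whenever $V\le U$ on $[0,\phi_0]$.

Now choose $m^2=\cN g_0^2T^2/12$, $k=\cN g_0^3T/4\pi$ and $\lambda=\cN g_0^4L'/8\pi^2$, with $L'=L-\frac14\ln\cN-0.2\ge0$. Then $S_0/T=\cN^{1/4}s(L')/g_*^3$. Since $S_0\le S_c$, the trial profile obeys
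\[
x\equiv g_0^2\phi^2/T^2\le0.594\times1.07\,A/\sqrt{12}<31 .
\]
In this range Eq.~(\ref{rem}) gives $R(x)\le0.16\,x^2/32\pi^2$. For $X\ge0$, Eqs.~(\ref{Jup}) and (\ref{one}) then give $V\le U$ on $[0,\phi_0]$. This completes the proof of Eq.~(\ref{main}).

\subsection*{Percolation}
With $T'=Te^{\ell}$ and $\cH^2\ge r\cH_*^2$, Eq.~(\ref{rate}) implies
\begin{equation}
I(T)\le\frac{4\pi}{3r^2}\int_0d\ell\,(1-e^{-\ell})^3\,\frac{\Gamma(T')}{\cH_*^4} . \label{Iup}
\end{equation}
We need two elementary facts. First, maximizing over $u=\sqrt{1+aL}$ gives
\[
\max_{L\ge0}\,(C-nL)(1+\sqrt{1+aL})^2=\frac na\,u_0(1+u_0)^3,\qquad u_0=\frac{\sqrt{9+8aC/n}-1}{4} .
\]
This is below $2580$ for $(C,n)=(181,8)$ and below $3810$ for $(166,4)$. Second, for these pairs, $S\ge C-nL$ and $L\ge0$ imply
\[
(S/2\pi)^{3/2}e^{-S}\le(C/2\pi)^{3/2}e^{-C+nL}.
\]
For $S\le C$ this is immediate, and for $S>C$ the left side is decreasing.

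In the next two cases, temperatures $\hat\mu<T'<m_{\rm pl}$ can be ignored. There $S\ge2.48^{3/2}A>640$, while $(T'/\cH_*)^4<e^{310}$.

{\it Condition (\ref{suff}).} Since $4A\times2.48^{3/2}>2590$, Eq.~(\ref{main}) gives $S\ge181-8L$. The combination $\hat\mu^2/\cH_*=0.455\,m_{\rm pl}$ does not depend on the model. So, at $T'=T_Qe^\ell$,
\begin{equation}
\Big(\frac{T'}{\cH_*}\Big)^4=\Big(\frac{\hat\mu^2}{\cH_*T_Q}\Big)^4e^{-8L-4\ell}=e^{176.06-8L-4\ell} . \label{TH}
\end{equation}
The dependence on $L$ cancels in Eq.~(\ref{Iup}). Using $\int_0^\infty e^{-4\ell}(1-e^{-\ell})^3d\ell=1/140$, we obtain
\[
I(T_Q)\le\frac{\pi}{105\,r^2}\Big(\frac{181}{2\pi}\Big)^{3/2}e^{-4.94}<\frac{0.034}{r^2}<0.34 .
\]

{\it Lower temperatures.} If $3.3g_*^2+\epsilon\le1$, then $S\ge166-4L$, because $4A\times3.3^{3/2}>3970$. For $T'\ge\cH_*$ and $m_*\ge350$~GeV we have $L\le\ln(\hat\mu/\cH_*)\le38.15$ and $(T'/\cH_*)^4\le e^{152.6-4L}$. Hence
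\[
I(T)\le\frac{4\pi}{3r^2}\times38.15\times\Big(\frac{166}{2\pi}\Big)^{3/2}e^{-13.4}<\frac{0.034}{r^2}<0.34 .
\]
An exit at $T_e$ therefore requires $12m_h^2X/(m_*^2T^2)>b$ at some $T\ge T_e$. Since $X/T^2\le1/6+v_{\rm QCD}^2/2T_e^2$ there, Eq.~(\ref{Te}) follows.

{\it Condition (\ref{nec}).} Keep only $T_Q\le T'\le2T_Q$ in Eq.~(\ref{rate}). In this range $\cH\le\cH_*$, up to a relative radiation correction of order $10^{-10}$ or less. Let $\bar S$ be the upper bound (\ref{main}) at $2T_Q$, which holds in the whole range. We may take $S\ge2\pi$, since otherwise there is no metastable state. Then
\[
I(T_Q)\ge\frac\pi3\Big(\frac{T_Q}{\cH_*}\Big)^4e^{-\bar S} .
\]
With $L_Q=L(T_Q)$ and Eq.~(\ref{TH}), we have $I(T_Q)>1$ if
\begin{equation}
\frac{g_*^3}{\cN^{1/4}}\ge\frac{1.07\,s\big(L_Q-\ln2-\frac14\ln\cN-0.2\big)}{176.05-8L_Q} .
\end{equation}
The right side increases with $\cN$ and is log-convex in $L_Q$. It is thus enough to check $\cN=100$ at $m_*=1$~TeV and $1$~PeV, where $L_Q=6.92$ and $13.83$. The values are $0.383$ and $0.375$, both below $0.73^3=0.389$. For $\cN=1$ and $m_*=10$~TeV, where $L_Q=9.22$, the value is $0.312<0.68^3$. This is the example quoted after Eq.~(\ref{window}).

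\subsection*{Duration of the transition}
Write $V=m^2\phi^2/2-W$, where now $m^2=cT^2-\Delta$ is the exact curvature at the origin, $c=2\sum_ig_i^2j_i'(p_i)$ and $\Delta=|\lambda_{\rm mix}|X>0$. Taylor's formula gives
\begin{equation}
\frac{W}{\phi^4}=\sum_ig_i^4\int_0^1dt\,(1-t)\big[-j_i''(p_i+tx_i)\big]-\frac{g_*^4}{32\pi^2}\Big(\ln\frac\phi M-\frac14\Big). \label{W}
\end{equation}
By Eq.~(\ref{deriv}) this decreases with $\phi$, so $\phi W'\le4W$. Multiplying the bounce equation by $\phi$, integrating, and using (a), we get
\[
K+m^2Q=\int\phi W'\le4\int W=\frac23K+2m^2Q .
\]
Hence $m^2Q\ge S_3$.

Measure fields and lengths in units of $T$. Then $S$ depends on $T$ only through $\ln(T/M)$ and $\Delta/T^2$. Because the bounce is stationary, only this explicit dependence contributes to the derivative:
\begin{equation}
\frac{\beta}{\cH}=\frac{g_*^4P_4}{32\pi^2T}+\frac{\kappa\Delta Q}{2T}\ \ge\ \frac{\kappa S}{2}\Big(\frac{cT^2}{m^2}-1\Big) . \label{betagen}
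\end{equation}
This holds for any spectrum.

For a bosonic sector, set $G^2=\sum_ig_i^2\ge g_*^2$ and $\eta=12m^2/(G^2T^2)$. Equation (\ref{screen}) gives $cT^2/m^2\ge(1-\delta')/\eta$, so it remains to bound $\eta$ from above. Setting $p_i=0$ increases $W$, and $L_i\le L$. Equation (\ref{one}) and the Cauchy--Schwarz inequality $\sum_ig_i^3\le Gg_*^2$ then give $V\ge U$, with $k=Gg_*^2T/4\pi$ and $\lambda=g_*^4L/8\pi^2$. For these parameters,
\[
\frac{S_c}{T}\ge\frac{A\eta^{3/2}}{g_*^3},\qquad \frac{S_q}{T}\ge\frac{4A\eta^{1/2}}{aLg_*^3} .
\]
Writing $\eta=qy^2$, Eq.~(\ref{key}) becomes $1\le y^{-3/2}+aqL/4y$. If $y>1$, the right side is at most $(1+aqL/4)/y$. In all cases, therefore, $y\le1+0.39\,qL$. Inserting this in Eq.~(\ref{betagen}) gives Eq.~(\ref{beta}).

\subsection*{A scalon lighter than the Higgs boson}
Near the vacuum, the potential is $\lambda_h(|H|^2-v^2\phi^2/2M^2)^2$ plus the Coleman--Weinberg term. The latter has curvature $BM^2$, with $8\pi^2B=rg_*^4$. The $hh$ entry of the mass matrix is
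\[
\bar m^2=m_h^2\cos^2\theta+m_\phi^2\sin^2\theta\ge m_h^2\cos^2\theta .
\]
The off-diagonal entry and the determinant give
\[
\bar m^2\,\frac vM=(m_h^2-m_\phi^2)|\sin\theta|\cos\theta,\qquad \bar m^2BM^2=m_h^2m_\phi^2 .
\]
Since $z(1-z^2)\le2/(3\sqrt3)$ for $z=m_\phi/m_h\in[0,1]$,
\[
\frac vM\le|\tan\theta|,\qquad \sqrt B\le\frac{2m_h}{3\sqrt3\,v}\frac{|\tan\theta|}{\cos\theta},\qquad g_*^4=8\pi^2B+D\frac{m_h^4}{M^4} .
\]
For $|\sin\theta|\le0.2$ and $m_*\ge350$~GeV, these give $g_*^2\le0.369$ and $2m_h^2/m_*^2\le\min\{0.26,\,0.0216/g_*^2\}$. Thus $2.48g_*^2+2m_h^2/m_*^2<0.98$. For $|\sin\theta|\le0.15$, the numbers $0.369$ and $0.0216$ become $0.270$ and $0.0119$, and the sum is below $0.72$. Condition (\ref{suff}) with $X\le T^2/6$ follows in both cases of item (i).

\subsection*{Extensions}
{\it Several scalar directions.} The lower bound does not need the bounce to follow the flat direction. Let $\Phi\in\mathbb R^d$, and suppose that for $\Phi\neq0$ all squared masses are non-negative and $\mathfrak m^4(\Phi)\equiv\sum_i\pm m_i^4(\Phi)>0$. On each ray the one-loop vacuum potential has the form $\mathfrak m^4[\ln(\mathfrak m/m_0)-1/4]/32\pi^2$, with depth $m_0^4/128\pi^2$. If our vacuum is the deepest, then $m_0\le m_*$ on every ray.

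Equation (\ref{Vlow}) therefore holds with $x_*=\mathfrak m^2/T^2$ and with $\epsilon$ maximized over directions. Put $\bar g=\sup|\partial\mathfrak m/\partial\Phi|$ and $\phi=\mathfrak m/\bar g$. Then $|\nabla\phi|\le|\nabla\Phi|$, so Eq.~(\ref{GN}) holds with $K=\int|\nabla\Phi|^2$. Fact (a) is valid for any number of fields. Hence the lower bound (\ref{main}) and condition (\ref{suff}) hold for every path, with $g_*$ replaced by $\bar g$.

{\it Higher orders in the portal.} Equation (\ref{V}) is linear in $\lambda_{\rm mix}$. With $\mu^2=m_h^2\phi^2/2M^2$, the exact SM contribution at constant $\phi$ is
\[
V_{\rm SM}=-\int_0^{\mu^2}d\nu\,\Big[\langle H^\dagger H\rangle_{\nu,T}-\frac{v^2}{m_h^2}\nu\Big],
\]
where the average is taken with a mass term $-\nu|H|^2$. The subtracted piece is a $\phi^4$ term already contained in the first term of Eq.~(\ref{V}), which is stationary at $\phi=M$.

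If $X$ is redefined as the supremum of the bracket over the field range of the bounce, then $V_{\rm SM}\ge-X\mu^2$, and the lower bound (\ref{main}) is unchanged. In mean field this costs nothing. Indeed, $\lambda_hh^3-\nu h=\lambda_hv_{\rm QCD}^3$ implies $h^2\le\nu/\lambda_h+v_{\rm QCD}^2$, so the supremum is at $\nu=0$.

Conversely, if $\langle H^\dagger H\rangle\ge0$, then $V_{\rm SM}\le v^2\mu^4/2m_h^2$. This lowers $L$ by $4\pi^2v^2m_h^2/m_*^4$, which is less than $0.04$ for $m_*\ge1$~TeV. The offset $0.2$ in Eq.~(\ref{main}) covers this shift together with the $0.16$ used above, so condition (\ref{nec}) is also unchanged.

\end{document}
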